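\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\title{A problem of Fox and Wigderson on three-color Ramsey multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey multiplicity problem asks for the least number of monochromatic copies of a graph in an edge-coloring of $K_n$. Fox and Wigderson solved it in two colors for cliques with many pendant edges. In three colors they showed that a blow-up of a Ramsey coloring is optimal, but only assuming a conjecture on the growth of Ramsey numbers.

We prove their three-color result unconditionally for all cliques with at least $1000$ vertices, and we determine all extremal colorings. The same method gives connected examples of every chromatic number $k\ge4$, as well as disconnected examples for every number of colors.
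\end{abstract}

\section{Introduction}

By Ramsey's theorem, every $q$-coloring of the edges of a large complete graph contains a monochromatic copy of any fixed graph $H$. It is natural to ask how many copies there must be. Suppose $H$ has $h$ vertices, and let $m_q(H,n)$ be the least number of labeled monochromatic copies of $H$ in a $q$-coloring of $K_n$. The limit $c_q(H)=\lim_{n\to\infty}m_q(H,n)/n^h$ is the \emph{Ramsey multiplicity constant} of $H$. A random coloring shows that $c_q(H)\le q^{1-e(H)}$, and Goodman \cite{goodman} proved that this is tight for triangles in two colors. Erd\H{o}s \cite{erdos} conjectured that it is tight in two colors for all cliques, and Burr and Rosta \cite{burrrosta} extended the conjecture to all graphs. Counterexamples were found by Thomason \cite{thomason} and Sidorenko \cite{sidorenko}.

Very few constants are known when the random coloring is not optimal. Even $c_2(K_4)$ is open; see \cite{ezf} for the current bounds. Flag algebra computations have given $c_3(K_3)=1/25$ \cite{cummings} and $c_4(K_3)=1/256$ \cite{kps}, and both values come from the following construction.

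Let $r_q(k)$ be the $q$-color Ramsey number of $K_k$, and put $N=r_{q-1}(k)-1$. A $q$-coloring of $K_n$ is a \emph{Ramsey blow-up} if its vertices can be split into $N$ parts, whose sizes differ by at most one, so that one color appears exactly on the pairs inside the parts and no other color contains $K_k$. Such colorings are obtained by blowing up a $(q-1)$-coloring of $K_N$ with no monochromatic $K_k$. They show that $c_q(H)\le N^{1-h}$ for every connected $H$ that contains $K_k$. Fox \cite{fox} observed that, for cliques with many pendant edges, colorings of this kind are far better than random ones.

\medskip

Fox and Wigderson \cite{fw} proved that in two colors this construction is optimal for $K_k$ with sufficiently many pendant edges, whenever $k\ge4$. Their theorem covers more general graphs, and it was the first determination of $c_2(H)$ for a counterexample to the Burr--Rosta conjecture. Off-diagonal versions were later found by Hyde, Lee and Noel \cite{hln}. Fox and Wigderson also proved the corresponding result for cliques with pendant edges in three colors, conditional on a conjecture about two-color Ramsey numbers. Roughly, they require that $r(k,\lceil k/2\rceil)$ be smaller than $r(k,k)$ by a large constant factor, and that $r(k,k)/r(k,k-1)$ not be too close to $1$. To our knowledge this hypothesis has not been verified for any $k$, and the three-color problem has remained open.

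\subsection{Our results}

Our main theorem shows that no such hypothesis is needed. The pendant edges may be distributed arbitrarily among the vertices of the clique.

\begin{thm}\label{thm:pendant}
Let $k\ge1000$, and let $H$ be obtained from $K_k$ by adding pendant edges. If $H$ has $h\ge h_0(k)$ vertices, then $c_3(H)=(r_2(k)-1)^{1-h}$. Moreover, for sufficiently large $n$ the extremal colorings are exactly the Ramsey blow-ups.
\end{thm}

By moving the pendant edges one step away from the clique, we can handle every $k\ge4$. A \emph{broom} is obtained from $K_k$ by adding a new vertex joined to one vertex of the clique, and then attaching leaves to the new vertex.

\begin{thm}\label{thm:broom}
Let $k\ge4$, and let $H$ be a broom with $h\ge h_0(k)$ vertices. Then $c_3(H)=(r_2(k)-1)^{1-h}$, and for sufficiently large $n$ the extremal colorings are exactly the Ramsey blow-ups.
\end{thm}

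\noindent Since $r_2(4)=18$ \cite{gg}, the case $k=4$ gives the explicit value $17^{1-h}$. If the star is detached from the clique altogether, then the number of colors can be arbitrary.

\begin{thm}\label{thm:star}
Let $q\ge2$ and $k\ge4$, and let $H$ be the disjoint union of $K_k$ and a star. If $H$ has $h\ge h_0(q,k)$ vertices, then $c_q(H)=(r_{q-1}(k)-1)^{2-h}$, and for sufficiently large $n$ the extremal colorings are exactly the Ramsey blow-ups.
\end{thm}

We follow the scheme with which Das, Huang, Ma, Naves and Sudakov \cite{dhmns} found the exact minimum number of cliques in graphs of small independence number. An asymptotic argument first controls the degrees. The parts of the blow-up are then read off from the neighborhoods of a typical small configuration. Finally, extremality disposes of the exceptional vertices, and an integer optimization fixes the sizes of the parts. This scheme applies here because the special color of a nearly optimal coloring must have almost no independent sets of size $N+1$. The observation that pendant edges make cliques of high degree expensive is due to Fox \cite{fox}, and it also underlies the stability argument in \cite{fw}.

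The new ingredient is the asymptotic step, which in \cite{dhmns} is a flag algebra computation. Our difficulty is that different vertices may have small degree in different colors. We show that any such coloring yields a two-coloring with more than $N$ vertices and no monochromatic $K_k$. The only information we need about Ramsey numbers is an elementary additive inequality.

\subsection{Notation and organization}

All colorings are edge-colorings of complete graphs, and copies of $H$ are labeled. An \emph{$i$-neighbor} of $v$ is a vertex joined to $v$ in color $i$, and an \emph{$i$-clique} is a clique in color $i$. We write $N=r_{q-1}(k)-1$ throughout, with $r_1(k)=k$. The graphs in Theorems \ref{thm:pendant}, \ref{thm:broom} and \ref{thm:star} are of \emph{type} I, II and III respectively, and $q=3$ for the first two types. The copy of $K_k$ in $H$ is its \emph{core}. We put $T=h-k$, and let $\kappa\in\{1,2\}$ be the number of components of $H$.

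Section \ref{sec:ramsey} contains the facts about Ramsey colorings that we need. We prove the asymptotic result in Section \ref{sec:asym}, and deduce all three theorems in Section \ref{sec:stab}. Section \ref{sec:conc} discusses some open problems.

\section{Ramsey colorings}\label{sec:ramsey}

\subsection{Constructions}

We start with two standard observations that hold for any number of colors.

\begin{lemma}\label{lem:general}
(i) In a $(q-1)$-coloring of $K_N$ with no monochromatic $K_k$, every vertex has at least $k-2$ neighbors in each color.

(ii) For $1\le\ell\le q-1$ we have $N\ge(k-1)^{\ell-1}(r_{q-\ell}(k)-1)$. In particular, $N\ge(k-1)^{q-1}$.
\end{lemma}

\begin{proof}
If $v$ had fewer than $k-2$ neighbors in some color, we could add a clone of $v$ and join it to $v$ in that color. This creates no monochromatic $K_k$, contrary to the definition of $N$. For (ii), note that a new color allows us to replace every vertex by a $K_{k-1}$ of that color.
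\end{proof}

For the rest of this section $q=3$. Let $R(a,b)$ be the largest number of vertices in a red/blue coloring whose red cliques have at most $a$ vertices and whose blue cliques have at most $b$. Thus $R$ is symmetric, $R(a,0)=0$, $R(a,1)=a$, and $N=R(k-1,k-1)$. The construction in part (ii) below goes back to Burr, Erd\H{o}s, Faudree and Schelp \cite{befs} and to Xu, Xie, Exoo and Radziszowski \cite{xxer}. We include the short proof.

\begin{lemma}\label{lem:join}
(i) $R(a,b+1)\ge R(a,b)+a$.

(ii) If $k\ge3$ and $a,b\ge1$, then $R(k-1,a+b)\ge R(k-1,a)+R(k-1,b)+k-2$.
\end{lemma}

\begin{proof}
For (i), add a red $K_a$ joined in blue to all other vertices.

For (ii), let $G$ and $G'$ be the red graphs of colorings attaining $R(k-1,a)$ and $R(k-1,b)$. Each contains $K_{k-1}$, since otherwise we could add a vertex adjacent to all the others. Choose cliques $u_1,\dots,u_{k-2}$ in $G$ and $u'_1,\dots,u'_{k-2}$ in $G'$. To the disjoint union of $G$ and $G'$ add the edges $u_iu_i'$ and a new clique $w_1,\dots,w_{k-2}$. Join $w_i$ to the neighbors of $u_i$ in $G$ and to the neighbors of $u_i'$ in $G'$.

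A clique that avoids $G'$ is mapped injectively to a clique of $G$ by $w_i\mapsto u_i$, and similarly for a clique that avoids $G$. A clique meeting both consists of a pair $u_i,u_i'$ and some vertices $w_j$ with $j\ne i$. Hence there is no $K_k$.

An independent set $S$ contains at most one $w_i$. If it contains none, then $|S|\le a+b$. If $w_i\in S$, then one of $u_i,u_i'$ lies outside $S$, say $u_i$. The set $(S\cap V(G))\cup\{u_i\}$ is independent, so again $|S|\le1+(a-1)+b$.
\end{proof}

\subsection{Colorings in which every vertex misses a color}

A \emph{split coloring} is a $3$-coloring with no monochromatic $K_k$, together with a partition $W=W_1\cup W_2\cup W_3$ of its vertices such that color $i$ does not appear inside $W_i$. Some parts may be empty. An edge between $W_i$ and $W_j$ is \emph{stray} if its color is $i$ or $j$, and $B$ denotes the number of stray edges. The case $B=0$ is handled by an argument from the study of local colorings \cite{glst}, combined with Lemma \ref{lem:join}.

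\begin{lemma}\label{lem:nostray}
Let $k\ge3$. If a split coloring has at least two nonempty parts and no stray edges, then $|W|\le N-k+2$.
\end{lemma}

\begin{proof}
Suppose first that $W_3$ is empty. Let the largest $3$-cliques in $W_1$ and $W_2$ have sizes $a$ and $b$. Then $a+b\le k-1$ and $|W|\le R(k-1,a)+R(k-1,b)$, so Lemma \ref{lem:join}(ii) applies.

Now suppose that all parts are nonempty. Let $u\ge1$ be the largest integer for which $W_3$ contains both a $1$-clique and a $2$-clique of size $u$. Then $|W_3|\le R(k-1,u)$. The $2$-cliques in $W_1$ and the $1$-cliques in $W_2$ have at most $k-1-u$ vertices, and in particular $u\le k-2$. Merging colors $1$ and $2$ on $W_1\cup W_2$ gives $|W_1\cup W_2|\le R(k-1,k-1-u)$. We again finish by Lemma \ref{lem:join}(ii).
\end{proof}

We need a version of this lemma in which each stray edge costs only a small fraction of a vertex. Deleting an endpoint of every stray edge would be too wasteful. Instead we keep these edges, and use the fact that sparse stray edges cannot create large cliques in the merged color.

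\begin{prop}\label{prop:stray}
Let $k\ge1000$. If a split coloring has at least two nonempty parts, then
\[ |W|\le N+\frac B8-\frac k{16}. \]
\end{prop}

\begin{proof}
Take a counterexample with as few vertices as possible, labeled so that $|W_1|\ge|W_2|\ge|W_3|$. In particular $|W|>N-k/16$.

Suppose that $W\setminus W_1$ is a single vertex. We have $|W_1|\le N$. Since that vertex is joined in color $3$ to all but $B$ vertices of $W_1$, we also have $|W_1|\le R(k-1,k-2)+B\le N-(k-1)+B$. Taking a weighted average gives $|W|\le N+B/8-(k-1)/8+1$, a contradiction.

It follows that deleting any one vertex leaves two nonempty parts. By minimality, every vertex lies in at most $7$ stray edges. Hence, if colors $1$ and $2$ are merged on $W_1\cup W_2$, every clique of the merged color that meets both parts has at most $14$ vertices.

\medskip\noindent\textbf{Case 1:} $W_3$ is empty.

Merging shows that $|W|\le N$, and therefore $B<k/2$. Delete the endpoints in $W_1$ of all stray edges. Since $N\ge(k-1)^2$, we have $|W_1|>k$, so both parts remain nonempty. Lemma \ref{lem:nostray} now gives $|W|\le N-k+2+B<N-k/2+2$, a contradiction.

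\medskip\noindent\textbf{Case 2:} $W_3$ is nonempty.

Let $c_1$ and $c_2$ be the sizes of the largest $1$-clique and $2$-clique in $W_3$. We claim that
\begin{equation}\label{eq:merge}
|W_1|+|W_2|\le R(k-1,k-1-u)+14u\qquad\text{whenever }1\le u\le\min(c_1,c_2,k-15).
\end{equation}
Indeed, fix a $2$-clique and a $1$-clique of size $u$ in $W_3$. Delete the vertices of $W_1$ joined by a stray edge to the first, and the vertices of $W_2$ joined by a stray edge to the second. This removes at most $14u$ vertices. In what remains of $W_1\cup W_2$, cliques of the merged color have at most $\max(k-1-u,14)=k-1-u$ vertices, which proves the claim.

Let $s\ge1$ be minimal with $|W_3|\le R(k-1,s)$, and note that $s\le\min(c_1,c_2)$. If $s\le20$, then \eqref{eq:merge} with $u=s$ and Lemma \ref{lem:join}(ii) give $|W|\le N-k+282$, a contradiction.

So assume $s\ge21$. Fix a largest $2$-clique in $W_3$, and delete the at most $7(k-1)$ vertices of $W_1$ joined to it by stray edges. As $|W_1|\ge|W_3|>R(k-1,s-1)$, Lemma \ref{lem:join}(i) shows that more than $R(k-1,s-8)$ vertices of $W_1$ remain. They contain a $2$-clique of size $s-7$, and so $c_2\le k-1-(s-7)\le k-15$. Using $W_2$ in place of $W_1$, we obtain the same bound on $c_1$.

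Put $u=\min(c_1,c_2)$. By Lemma \ref{lem:join}(i),
\[ |W_3|\le R(k-15,u)\le R(k-1,u)-14u. \]
Adding \eqref{eq:merge} and applying Lemma \ref{lem:join}(ii), we get $|W|\le N-k+2$. This is the final contradiction.
\end{proof}

\section{The asymptotic result}\label{sec:asym}

In this section we show that a nearly optimal coloring has one color in which almost all degrees are at most about $n/N$, while the other colors contain few copies of $K_k$. For types I and II we do this by passing to a random sample of the vertices, and we first describe what such a sample looks like.

A \emph{$\delta$-marked coloring} is a $3$-coloring of $K_m$ together with vertex sets $\Lambda_1,\Lambda_2,\Lambda_3$, such that every vertex of $\Lambda_i$ has at most $(1+\delta)m/N$ $i$-neighbors. We call it \emph{$\varepsilon$-pure} if, for some $i$, all but at most $\varepsilon m$ vertices lie in $\Lambda_i$ and in neither of the other two sets. The \emph{mass} of a vertex set $U$ is $\mu(U)=N|U|/m$. Thus the total mass is $N$, and the $i$-neighbors of a vertex in $\Lambda_i$ have mass at most $1+\delta$.

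In the next two subsections, $o(1)$ refers to $\delta\to0$ and $m\to\infty$ with $k$ and $\varepsilon$ fixed. In this regime no vertex lies in all three sets $\Lambda_i$.

\subsection{Cliques with pendant edges}

\begin{prop}\label{prop:pendant}
Let $k\ge1000$ and $\varepsilon>0$, let $\delta$ be sufficiently small, and let $m$ be sufficiently large. A $\delta$-marked coloring in which every $i$-clique of size $k$ meets $\Lambda_i$, for each $i$, is $\varepsilon$-pure.
\end{prop}

\begin{proof}
Fewer than $r_3(k)$ vertices lie in none of the sets $\Lambda_i$, and we discard them. Let $D$ be the set of vertices lying in two of the sets. A greedy choice finds a $3$-clique of size at least $\mu(\Lambda_1\cap\Lambda_2)/(2+o(1))$ in $\Lambda_1\cap\Lambda_2$. This clique avoids $\Lambda_3$, so it has at most $k-1$ vertices. By symmetry,
\[ \mu(D)\le6(k-1)+o(1). \]
We may assume that $V_1=\Lambda_1\setminus D$ is the largest of the sets $\Lambda_i\setminus D$, so that $\mu(V_1)\ge N/4$. Partition the other vertices into sets $V_2\subseteq\Lambda_2$ and $V_3\subseteq\Lambda_3$. Suppose for a contradiction that the coloring is not $\varepsilon$-pure. Then $\mu(V_2\cup V_3)\ge\varepsilon N/2$.

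We shall choose a random set $W$ and show that, after a little cleaning, it violates Proposition \ref{prop:stray}. The point is that a vertex of $V_i$ with many $i$-neighbors outside $V_i$ has few inside, and so it is more likely to be chosen. This gain pays for the stray edges.

\medskip\noindent\textbf{The random set.}
We use the argument of Caro \cite{caro} and Wei \cite{wei}. Take the graph of color $i$ on $V_i$, and attach as few dummy leaves as possible so that every vertex of $V_i$ has degree at least $m/(2N)$. Order the vertices of this graph at random, and let $W_i$ consist of the vertices of $V_i$ that precede all their neighbors. Do this independently for $i=1,2,3$, and put $W=W_1\cup W_2\cup W_3$. Color $i$ does not appear inside $W_i$.

Let $p=2N/m$. A vertex of degree $d$ is chosen with probability $1/(d+1)\le p$. Two vertices from different sets $V_i$ are both chosen with probability at most $p^2$. For two vertices from the same set this probability is at most $2p^2$, since one of them must come first in the union of their closed neighborhoods, and the other must then come first in its own.

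For $v\in V_i$, let $x(v)$ and $z(v)$ be the masses of its $i$-neighbors inside and outside $V_i$. Then $x(v)+z(v)\le1+\delta$. As $\min(1/x,2)\ge2-x$, we have
\[ \mathbb P(v\in W)\ge\frac Nm\big(2-x(v)-o(1)\big)\ge\frac Nm\big(1+z(v)-o(1)\big). \]
Put $e_i=\frac Nm\sum_{v\in V_i}z(v)$ and $e=e_1+e_2+e_3$. Let $B$ be the number of edges in $W$ that have some color $i$ and exactly one endpoint in $V_i$. We obtain
\begin{equation}\label{eq:expect}
\mathbb E|W_i|\ge\mu(V_i)+e_i-o(1)\qquad\text{and}\qquad\mathbb EB\le4e.
\end{equation}

Each $v\in D$ lies in exactly one set $\Lambda_j$ with $v\notin V_j$. Let $S$ count the ordered pairs $(v,w)$ in $W$ for which $v\in D$ and $vw$ has this color $j$. Then
\[ \mathbb ES\le8(1+\delta)\mu(D)\le48(k-1)+o(1). \]

\medskip\noindent\textbf{Three auxiliary vertices.}
For each $i$ we find a color $l\ne i$ and a vertex $w_i\notin V_i\cup\Lambda_l$ that is joined in color $l$ to all of $V_i$, apart from a set $X_i$ of small mass.

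The set $W_1$ uses only colors $2$ and $3$ and avoids $\Lambda_2\cup\Lambda_3$, so $|W_1|\le N$ always. Hence \eqref{eq:expect} gives
\[ e_1\le\mu(V_2\cup V_3)+o(1)\le2\mu(V_2\cup V_3). \]
By averaging, there is a vertex $w_1\in V_j$, for some $j\in\{2,3\}$, whose $1$-neighbors in $V_1$ have mass at most $2$. Its $j$-neighbors have mass at most $1+\delta$. So it is joined in the remaining color $l$ to all of $V_1$ except a set $X_1$ of mass at most $3+o(1)$. Since $\mu(V_1)\ge N/4$, we have $w_1\notin\Lambda_l$.

For $i\in\{2,3\}$ we have $\mu(V_i)\le3\mu(V_1)$. So some $w_i\in V_1$ has $i$-neighbors of mass at most $3+o(1)$ in $V_i$. This vertex has the required property, with $\mu(X_i)\le4+o(1)$.

Writing $X=|W\cap(X_1\cup X_2\cup X_3)|$, we get $\mathbb EX\le23$.

\medskip\noindent\textbf{The contradiction.}
Form $W^\circ$ by deleting from $W$ every vertex that, for some $i$, lies in $\Lambda_i$ and has at least $k-2$ $i$-neighbors in $W$. At most $(B+S)/(k-2)$ vertices are deleted, so
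\[ \mathbb E\Big[|W^\circ|-\frac B8-\frac X{16}\Big]\ge N+e-\frac{4e}{k-2}-\frac e2-49-\frac{23}{16}-o(1)\ge N-51. \]
By construction, every $i$-clique of size $k-1$ in $W^\circ$ avoids $\Lambda_i$. In particular $W^\circ$ has no monochromatic $K_k$, so it is a split coloring with at most $B$ stray edges.

If at least two of its parts are nonempty, then Proposition \ref{prop:stray} gives $|W^\circ|\le N+B/8-k/16$. Otherwise $W^\circ\subseteq V_i$ for some $i$, and so $|W^\circ|\le N$. Let $l$ be the color associated with $w_i$. An $l$-clique of size $k-1$ in $W^\circ\setminus X_i$ would form with $w_i$ an $l$-clique of size $k$ avoiding $\Lambda_l$. Therefore
\[ |W^\circ|\le R(k-1,k-2)+X\le N-(k-1)+X. \]
A weighted average of the last two bounds gives $|W^\circ|\le N+X/16-(k-1)/16$.

In either case $|W^\circ|-B/8-X/16\le N-(k-1)/16<N-62$, which contradicts the bound on the expectation.
\end{proof}

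\subsection{Brooms}

For brooms the sample satisfies a stronger condition, which lets us avoid stray edges entirely.

\begin{prop}\label{prop:broom}
Let $k\ge4$ and $\varepsilon>0$, let $\delta$ be sufficiently small, and let $m$ be sufficiently large. Consider a $\delta$-marked coloring, and let $C_i$ be the union of its $i$-cliques of size $k$. If, for each $i$, all $i$-neighbors of vertices in $C_i$ lie in $\Lambda_i$, then the coloring is $\varepsilon$-pure.
\end{prop}

\begin{proof}
We have $C_i\subseteq\Lambda_i$, and fewer than $r_3(k)$ vertices lie outside $C_1\cup C_2\cup C_3$. By Lemma \ref{lem:join}(ii),
\begin{equation}\label{eq:drop}
R(k-1,k-1-a)\le N-a(2k-3)\qquad\text{for }0\le a\le k-2.
\end{equation}
Taking $a=k-2$ shows that $N>4(k-1)$.

Let $D_i$ be the intersection of the two sets $\Lambda_j$ with $j\ne i$. A vertex of $D_i$ is not in $\Lambda_i$, so none of its $i$-neighbors lies in $C_i$. The vertices that are not its $i$-neighbors have mass at most $2+o(1)$. Thus $\mu(C_i)\le2+o(1)$ whenever $D_i\ne\emptyset$, and so at most two of the sets $D_i$ are nonempty.

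Choose a maximal $i$-clique $Q_i$ in $D_i$. It has at most $k-1$ vertices. Let $a=\max_i|Q_i|$, and let $U$ be the set of vertices in $C_1\cup C_2\cup C_3$ that are joined in color $i$ to all of $Q_i$, for every $i$. Then $\mu(U)\ge N-4a-o(1)$. By maximality of the cliques, $U$ avoids $D_1\cup D_2\cup D_3$.

Consequently the sets $V_i=U\cap C_i$ are disjoint, and for $j\neq i$ no edge of color $i$ joins $V_i$ to $V_j$. Let $W_i$ be a largest subset of $V_i$ spanning no edge of color $i$. A greedy choice gives $|W_i|\ge\mu(V_i)-o(1)$. Hence $W=W_1\cup W_2\cup W_3$ is a split coloring with no stray edges and with $|W|\ge N-4a$.

If $a=0$, then Lemma \ref{lem:nostray} shows that only one of the sets $V_i$ is nonempty, and we are done. Suppose instead that $a=|Q_3|>0$. Then $V_3$ is empty. Since $Q_3$ avoids $C_3$, the $3$-cliques in $W$ have at most $k-1-a$ vertices. Merging colors $1$ and $2$ yields
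\[ N-4a\le|W|\le R(k-1,k-1-a). \]
For $a\le k-2$ this contradicts \eqref{eq:drop}, and for $a=k-1$ it contradicts $N>4(k-1)$.
\end{proof}

\subsection{Finding the sparse color}

From now on we fix $q$, $k$ and the type of $H$ as in one of the three theorems. We let $h\to\infty$, and always take $n$ sufficiently large in terms of $H$. The notation $o(\cdot)$ refers to this limit, uniformly over the graphs $H$ of the given type. The letter $c$ denotes positive constants that do not depend on $h$ or $n$.

\begin{cor}\label{cor:asym}
Suppose that a $q$-coloring of $K_n$ has at most $2N^{\kappa-h}n^h$ monochromatic copies of $H$. Then there is a color, which we call yellow, such that
\begin{itemize}
\item[(i)] all but $o(n)$ vertices have yellow degree at most $(1+o(1))n/N$, and
\item[(ii)] the other colors contain $o(n^k)$ monochromatic copies of $K_k$.
\end{itemize}
\end{cor}

\begin{proof}
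Fix $\varepsilon>0$ and a sufficiently small $\delta\le\varepsilon$. Let $\Lambda_i$ be the set of vertices with at most $(1+\delta)n/N$ $i$-neighbors.

For type I, an $i$-clique of size $k$ that avoids $\Lambda_i$ is the core of at least $((1+\delta)n/N-h)^T$ copies of $H$. So there are at most $3N^{1-k}(1+\delta)^{-T}n^k=o(n^k)$ such cliques.

For type II, consider an $i$-clique of size $k$ together with an outside vertex that is not in $\Lambda_i$ and is joined to the clique by an edge of color $i$. Using that vertex as the center of the star, we see in the same way that there are $o(n^{k+1})$ such configurations. Now for each $i$-clique $Q$ of size $k-1$, let $f(Q)$ count the vertices outside $\Lambda_i$ that extend $Q$ to an $i$-clique of size $k$. Any two of these vertices give a configuration as above, so $\sum_Qf(Q)(f(Q)-1)=o(n^{k+1})$. By the Cauchy--Schwarz inequality, only $o(n^k)$ $i$-cliques of size $k$ fail to be contained in $\Lambda_i$.

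For both types, sample $m$ vertices at random, where $m$ is a large constant depending on $k$, $\varepsilon$ and $\delta$. With probability $1-o(1)$ the sample contains none of the cliques or configurations counted above. By Chernoff's inequality, with probability at least $1/2$ the sample is $2\delta$-marked, and each of the sets $\Lambda_i\setminus\bigcup_{j\ne i}\Lambda_j$ has the same density in the sample as in $K_n$, up to an error of $\varepsilon$.

We may therefore apply Proposition \ref{prop:pendant} or \ref{prop:broom} to some sample. It follows that for some color $i$, all but $2\varepsilon n$ vertices of $K_n$ lie in $\Lambda_i$ only. Apart from $o(n^k)$ exceptions, a monochromatic $K_k$ of another color must contain one of the remaining vertices. As $\varepsilon$ is arbitrary, (i) and (ii) follow.

\medskip

For type III, call color $i$ \emph{light} if $|\Lambda_i|\ge(1-\delta)n$. In any other color, each $K_k$ is the core of at least $(\delta n-k)((1+\delta)n/N-h)^{T-1}$ copies of $H$. Such a color therefore contains $o(n^k)$ copies of $K_k$. It remains to show that the number $\ell$ of light colors is $1$.

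We have $\ell<q$, because $N\ge3^{q-1}\ge3q/2$. Let $N'=r_{q-\ell}(k)-1$. If $\ell\ne1$, then $\ell N'\le2N/3$; this is trivial for $\ell=0$, and otherwise follows from Lemma \ref{lem:general}(ii). We can then greedily find $cn^{N'+1}$ sets of $N'+1$ vertices that span no edge of a light color. Each of them contains a monochromatic $K_k$, so the remaining colors contain at least $cn^k$ such cliques. This is a contradiction.
\end{proof}

\section{The stability analysis}\label{sec:stab}

We now prove Theorems \ref{thm:pendant}, \ref{thm:broom} and \ref{thm:star} together. Fix a $q$-coloring of $K_n$ with the fewest monochromatic copies of $H$. A Ramsey blow-up has at most $2N^{\kappa-h}n^h$ copies, so Corollary \ref{cor:asym} applies. We first find an approximate partition, then extend it to every vertex, and finally show that it is exact.

Call a vertex set \emph{free} if it spans no yellow edge. A monochromatic $K_k$ in a color other than yellow is a \emph{bad clique}. By the definition of $N$, every free set of size $N+1$ contains a bad clique. Hence there are only $o(n^{N+1})$ such sets.

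\begin{prop}\label{prop:parts}
There are disjoint sets $A_1,\dots,A_N$, each of size $(1+o(1))n/N$, with the following properties. Every $v\in A_j$ has $o(n)$ non-yellow neighbors in $A_j$ and $o(n)$ yellow neighbors outside $A_j$. Moreover, $v$ has at least $1.9n/N$ neighbors in $A_1\cup\dots\cup A_N$ in each color other than yellow.
\end{prop}

\begin{proof}
Let $U$ be the set of $n-o(n)$ vertices given by Corollary \ref{cor:asym}(i). A greedy count shows that $U$ contains at least $cn^N$ free sets of size $N$. By Markov's inequality, one of these sets $\{v_1,\dots,v_N\}$ lies in $o(n)$ free sets of size $N+1$, and has the further property that any $N-1$ of its vertices lie in $o(n^2)$ such sets.

Let $A_j$ consist of the vertices of $U$ that are joined in yellow to $v_j$ and to no other $v_i$. The yellow neighborhoods of the $v_j$ cover all but $o(n)$ vertices, and each has size at most $(1+o(1))n/N$. Thus $|A_j|=(1+o(1))n/N$.

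A non-yellow pair in $A_j$ forms a free set with the vertices $v_i$, $i\ne j$, so there are $o(n^2)$ such pairs. The degree bound on $U$ then shows that only $o(n^2)$ yellow edges leave $A_j$.

Now pick one vertex at random from each $A_j$. With probability $1-o(1)$ the resulting set is free and contains no bad clique. In that case Lemma \ref{lem:general}(i) gives each of its vertices at least two neighbors in every color other than yellow. Conditioning on the vertex picked from $A_j$, we see that all but $o(n)$ vertices of $A_j$ have degree at least $(2-o(1))n/N$ in each of these colors. The proposition follows after removing $o(n)$ vertices from each $A_j$.
\end{proof}

We call the vertices of $A_1\cup\dots\cup A_N$ \emph{good}. We shall twice use the following observation. Suppose we pick one random vertex from each of several subsets of distinct sets $A_j$, all of size at least $cn$. Then with probability $1-o(1)$ the result is free and contains no bad clique.

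We also need the usual consequence of extremality. Some vertex $u$ lies in at most $2hN^{\kappa-h}n^{h-1}$ monochromatic copies of $H$. Replacing another vertex by a clone of $u$ cannot reduce the total, and at most $h^2n^{h-2}$ copies contain both $u$ and its clone. Hence
\begin{equation}\label{eq:vertex}
\text{every vertex lies in at most $3hN^{\kappa-h}n^{h-1}$ monochromatic copies of $H$.}
\end{equation}

\begin{prop}\label{prop:every}
(i) Every vertex has yellow degree at most $(1+o(1))n/N$.

(ii) Every bad clique is the core of at least $(1.5n/N)^T$ monochromatic copies of $H$.
\end{prop}

\begin{proof}
Fix $\beta>0$, and suppose that $v$ has yellow degree at least $(1+\beta)n/N$. Then $v$ has at least $cn$ yellow neighbors in some $A_j$. Let $y$ be a vertex of $H$ carrying at least $(T-1)/k$ leaves. Map $y$ to $v$, map the other non-leaf vertices of $H$, of which there are at most $k$, to a yellow clique among these neighbors, and then choose the leaves. This gives at least
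\[ c\,(1+\beta)^{(T-1)/k}(1-o(1))^TN^{-T}n^{h-1} \]
yellow copies containing $v$. For large $h$ this contradicts \eqref{eq:vertex}, which proves (i).

For type III, part (ii) follows by embedding the star among the good vertices. For types I and II, call the other two colors red and blue. If every vertex of a bad clique has at least $1.7n/N$ good neighbors in the color of the clique, then we can greedily embed the rest of $H$ among the good vertices in at least $(1.5n/N)^T$ ways. So it is enough to show that every vertex has at least $1.7n/N$ good neighbors in each of red and blue.

Suppose that $v$ has fewer than $1.7n/N$ good red neighbors. By (i), at most $(2.7+o(1))n/N$ good vertices are not blue neighbors of $v$. Hence $v$ has at least $0.05n/N$ blue neighbors in each of $N-2$ of the sets $A_j$. Pick one such neighbor at random from each of these sets. With probability $1-o(1)$ we obtain a free set with no red $K_k$. Since $N-2>R(k-1,k-2)$ by Lemma \ref{lem:join}(i), this set contains a blue $K_{k-1}$.

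Thus $v$ lies in at least $cn^{k-1}$ blue copies of $K_k$ whose other vertices are good. As $v$ itself has more than $1.7n/N$ good blue neighbors, each of these cliques extends in at least $(1.5n/N)^T$ ways. This again contradicts \eqref{eq:vertex}.
\end{proof}

By \eqref{eq:vertex} and Proposition \ref{prop:every}(ii), every vertex lies in $o(n^{k-1})$ bad cliques. We can now place the vertices that are not good.

Fix $\beta>0$, and suppose that some vertex $v$ has at least $\beta n$ non-yellow neighbors in every $A_j$. Pick one of them at random from each set. With probability $1-o(1)$ these vertices contain no bad clique, and together with $v$ they form a free set of size $N+1$. That set contains a bad clique, which must pass through $v$. So $v$ lies in at least $cn^{k-1}$ bad cliques, a contradiction.

Every vertex therefore has only $o(n)$ non-yellow neighbors in some $A_j$. By Proposition \ref{prop:every}(i), it has only $o(n)$ yellow neighbors outside that set. Adding each remaining vertex to the appropriate set, we obtain a partition $V_1\cup\dots\cup V_N$ of all the vertices. Its parts have sizes $n_j=(1+o(1))n/N$, and each vertex has $o(n)$ yellow neighbors outside its own part.

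\medskip

Let $w$ be the number of non-yellow pairs that lie inside a part. Each such pair extends, by one vertex from every other part, to at least $\frac12(n/N)^{N-1}$ free sets of size $N+1$. These sets are all distinct, and each contains a bad clique. A bad clique lies in at most $n^{N+1-k}$ of them, so there are at least $cwn^{k-2}$ bad cliques. By Proposition \ref{prop:every}(ii), they give at least $cw\,1.5^TN^{-T}n^{h-2}$ monochromatic copies of $H$ that are not yellow.

Let $P(n_1,\dots,n_N)$ be the number of copies of $H$ in a disjoint union of cliques of sizes $n_1,\dots,n_N$. A given pair inside a part is an edge of at most $h^2N(1.1n/N)^{h-2}$ of these copies. The total number of monochromatic copies of $H$ is therefore at least
\[ P(n_1,\dots,n_N)+w\,n^{h-2}N^{-T}\big(c\,1.5^T-h^2N^{3-k}1.1^h\big). \]
For large $h$ the expression in parentheses is positive. So the total is at least $P(n_1,\dots,n_N)$, and equality requires $w=0$. Equality also rules out bad cliques, by Proposition \ref{prop:every}(ii). Finally, it rules out yellow edges between parts, since such an edge can serve as a pendant edge in a further yellow copy.

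\medskip

It remains to determine the sizes of the parts. The function $P$ is a symmetric polynomial. Its part of top degree is $P_0=\prod_C\sum_jn_j^{|C|}$, where $C$ runs over the components of $H$. By symmetry,
\[ P(n_1,n_2,n_3,\dots)-P(n_1-1,n_2+1,n_3,\dots)=(n_1-n_2-1)\,Q \]
for some polynomial $Q$. The part of $Q$ of top degree is $(\partial_1P_0-\partial_2P_0)/(n_1-n_2)$, which is a nonzero polynomial with nonnegative coefficients. Hence $Q>0$ when $n$ is large and all $n_j\ge n/(2N)$. In this range, moving a vertex into a part that is smaller by at least two strictly decreases $P$.

Every Ramsey blow-up has exactly $P$ monochromatic copies of $H$, evaluated at part sizes that differ by at most one. We conclude that our extremal coloring is a Ramsey blow-up, and that all Ramsey blow-ups are extremal. Letting $n\to\infty$ gives $c_q(H)=N^{\kappa-h}$. This completes the proofs of the three theorems.\qed

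\section{Concluding Remarks}\label{sec:conc}

We have shown that Ramsey blow-ups are optimal in three colors for large cliques with many pendant edges. The proof bypasses the growth conjecture of Fox and Wigderson and says nothing about its truth. The bound $k\ge1000$ is used only in Propositions \ref{prop:stray} and \ref{prop:pendant}, where the gain of $k-2$ vertices from Lemma \ref{lem:join} has to absorb some absolute constants. We expect Theorem \ref{thm:pendant} to hold for all $k\ge4$, but we have not proved this.

For four or more colors, our method handles only the disconnected graphs of Theorem \ref{thm:star}. There is a concrete obstacle to going further. Suppose that some $q$-coloring of $K_{N+1}$ has no monochromatic $K_k$, and that each of its vertices misses a color. Blow it up, and color the inside of each part with a color missed by the corresponding vertex. This gives $c_q(H)\le(N+1)^{1-h}$ for every connected $H$ containing $K_k$, which beats the Ramsey blow-up. Any extension of Theorem \ref{thm:pendant} or \ref{thm:broom} to $q\ge4$ must therefore show that no such coloring exists. For three colors this follows from Lemma \ref{lem:nostray}, and it would be interesting to decide whether it is true in general.

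\begin{thebibliography}{99}

\bibitem{befs} S. A. Burr, P. Erd\H{o}s, R. J. Faudree and R. H. Schelp, On the difference between consecutive Ramsey numbers, \emph{Utilitas Math.} 35 (1989), 115--118.

\bibitem{burrrosta} S. A. Burr and V. Rosta, On the Ramsey multiplicities of graphs: problems and recent results, \emph{J. Graph Theory} 4 (1980), 347--361.

\bibitem{caro} Y. Caro, New results on the independence number, technical report, Tel Aviv University, 1979.

\bibitem{cummings} J. Cummings, D. Kr\'al', F. Pfender, K. Sperfeld, A. Treglown and M. Young, Monochromatic triangles in three-coloured graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 489--503.

\bibitem{dhmns} S. Das, H. Huang, J. Ma, H. Naves and B. Sudakov, A problem of Erd\H{o}s on the minimum number of $k$-cliques, \emph{J. Combin. Theory Ser. B} 103 (2013), 344--373.

\bibitem{erdos} P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.

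\bibitem{ezf} C. Even-Zohar and N. Feinstein, Improved constructions for Ramsey multiplicities, arXiv:2612.16697.

\bibitem{fox} J. Fox, There exist graphs with super-exponential Ramsey multiplicity constant, \emph{J. Graph Theory} 57 (2008), 89--98.

\bibitem{fw} J. Fox and Y. Wigderson, Ramsey multiplicity and the Tur\'an coloring, \emph{Adv. Comb.} (2023), Paper No. 2.

\bibitem{goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{gg} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, \emph{Canad. J. Math.} 7 (1955), 1--7.

\bibitem{glst} A. Gy\'arf\'as, J. Lehel, R. H. Schelp and Zs. Tuza, Ramsey numbers for local colorings, \emph{Graphs Combin.} 3 (1987), 267--277.

\bibitem{hln} J. Hyde, J. Lee and J. A. Noel, Tur\'an colourings in off-diagonal Ramsey multiplicity, preprint, 2023.

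\bibitem{kps} A. Kiem, S. Pokutta and C. Spiegel, The four-color Ramsey multiplicity of triangles, preprint, 2023.

\bibitem{sidorenko} A. F. Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} 46 (1989), 877--882.

\bibitem{thomason} A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory, \emph{J. London Math. Soc.} 39 (1989), 246--255.

\bibitem{wei} V. K. Wei, A lower bound on the stability number of a simple graph, Bell Laboratories technical memorandum, 1981.

\bibitem{xxer} X. Xu, Z. Xie, G. Exoo and S. P. Radziszowski, Constructive lower bounds on classical multicolor Ramsey numbers, \emph{Electron. J. Combin.} 11 (2004), R35.

\end{thebibliography}

\end{document}
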